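\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Rob}{\mathcal R}

\title[The Brezis--Nirenberg threshold and the first eigenvalue]
{The Brezis--Nirenberg threshold and the first eigenvalue:
sharp bounds and a conjecture of Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bounded Lipschitz domain $\Omega\subset\R^3$, let
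$\lambda_*(\Omega)$ be the largest $\lambda$ such that
\[
 \|\nabla u\|_2^2\geq S\|u\|_6^2+\lambda\|u\|_2^2,
 \qquad u\in H_0^1(\Omega),
\]
where $S$ is the best Sobolev constant.  Wang conjectured that the
quotient of $\lambda_*$ by the first Dirichlet eigenvalue $\lambda_1$
lies in $[1/4,4/9)$.  We prove that $\lambda_*\geq\lambda_1/4$ on every
domain, with equality only for balls, and that $\lambda_*<4\lambda_1/9$
on every convex domain.  On convex domains the quotient takes all values
in $[1/4,4/9)$.  Without convexity the upper bound fails, and the
supremum is one.  For the lower bound we use a construction resembling the duality of Li and Sun
\cite{LS2026} for the Moser--Trudinger inequality, and obtain a
rearrangement into the ball with the same first eigenvalue.  The upper
bound comes from a comparison of the heat kernel of a convex domain with
that of the slab with the same bottom of the spectrum.
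\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with first Dirichlet
eigenvalue $\lambda_1(\Omega)$.  The best constant $S$ in the Sobolev
inequality $\|\nabla u\|_2^2\geq S\|u\|_6^2$ on $H_0^1(\Omega)$ is the
same for all $\Omega$; it was computed by Aubin \cite{Aubin1976} and
Talenti \cite{Talenti1976}.  Brezis and Nirenberg \cite{BN1983}
discovered that in dimension three the inequality admits a remainder in
$L^2$: the number
\begin{equation}\label{eq:threshold}
 \lambda_*(\Omega):=\inf_{u\in H_0^1(\Omega)\setminus\{0\}}
 \frac{\|\nabla u\|_2^2-S\|u\|_6^2}{\|u\|_2^2}
\end{equation}
satisfies $0<\lambda_*(\Omega)<\lambda_1(\Omega)$.  For a ball $B$ they
found
\begin{equation}\label{eq:ball}
 \lambda_*(B)=\tfrac14\lambda_1(B).
\end{equation}

The number $\lambda_*$ is the threshold for solving
\begin{equation}\label{eq:BN}
 -\Delta u=\lambda u+u^5,\quad u>0\ \text{ in }\Omega,
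 \qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
by minimizing $(\|\nabla u\|_2^2-\lambda\|u\|_2^2)/\|u\|_6^2$.  A
minimizer exists when $\lambda_*<\lambda<\lambda_1$ \cite{BN1983}, and on
smooth domains there is none when $\lambda\leq\lambda_*$ \cite{Druet2002}.

\subsection*{The size of the threshold}

Druet \cite{Druet2002}, answering a question of Brezis \cite{Brezis1986},
characterized $\lambda_*$ as the first value of $\lambda$ at which the
Robin function of $-\Delta-\lambda$ has a zero.  This function is
explicit only on very special domains, so one would like to locate
$\lambda_*$ in $(0,\lambda_1)$ without knowing it.  Schwarz
symmetrization and \eqref{eq:ball} give
\begin{equation}\label{eq:volume-bound}
 \lambda_*(\Omega)\geq\tfrac14\lambda_1(\Omega^*),
\end{equation}
where $\Omega^*$ is the ball with the volume of $\Omega$ \cite{BN1983}.
Since $\lambda_1(\Omega^*)/\lambda_1(\Omega)$ can be arbitrarily small,
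this gives no uniform bound for $\lambda_*/\lambda_1$.  In the other
direction, Bandle and Flucher \cite{BF1996} bounded $\lambda_*$ from
above in terms of the harmonic radius.

Wang \cite{Wang1993} conjectured that
\begin{equation}\label{eq:wang}
 \frac14\leq\frac{\lambda_*(\Omega)}{\lambda_1(\Omega)}<\frac49 .
\end{equation}
The left endpoint is the value for a ball, and the right endpoint is the
value for an infinite slab.  The conjecture is supported by computations
of Budd and Humphries \cite{BH2003}.  It is recalled by Ageno and del
Pino \cite[Section~1]{AdP}, who construct solutions of the
energy-critical heat equation blowing up in infinite time on domains with
$\lambda_*/\lambda_1<1/3$.  We take the statement \eqref{eq:wang} from
their paper.  No class of domains is specified there, so we treat both
general and convex domains.

\begin{mainthm}\label{thm:A}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
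\begin{enumerate}
 \item $\lambda_*(\Omega)\geq\frac14\lambda_1(\Omega)$, with equality if
 and only if $\Omega$ is a ball.
 \item If $\Omega$ is convex, then
 $\lambda_*(\Omega)<\frac49\lambda_1(\Omega)$.
 \item Every number in $[\frac14,\frac49)$ is the value of
 $\lambda_*/\lambda_1$ on some ellipsoid.
 \item The supremum of $\lambda_*/\lambda_1$ over all smooth bounded
 domains is $1$.
\end{enumerate}
\end{mainthm}

Thus \eqref{eq:wang} is true for convex domains and describes the exact
range of the quotient on them.  Its left half is true in general, and its
right half is not.  By part~(ii), problem \eqref{eq:BN} has a least energy
solution on every bounded convex domain for all
$\lambda\in[\frac49\lambda_1,\lambda_1)$.  By the Faber--Krahn
inequality, part~(i) improves \eqref{eq:volume-bound} on every domain
other than a ball.

\subsection*{A dual construction}

The proof of part~(i) has a parallel in work of Li and Sun \cite{LS2026}.  Using
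the Gibbs variational principle, monotone transport and the Legendre
transform, they attach a dual function to each competitor in Moser's
one-dimensional problem.  They then split the Moser--Trudinger deficit
into three nonnegative terms, the first of which is the deficit of the
dual function.

Our construction can be described in similar terms, with a different reference measure.  Let $B$ be the
ball with $\lambda_1(B)=\lambda_1(\Omega)$ and let $W$ be its first
eigenfunction.  The measure $W^2\dd x$ takes the place of the exponential
law of \cite{LS2026}.  The Schwarz rearrangement $u^*$ of a function on
$\Omega$ does not in general fit into $B$, so we move the mass
$(u^*)^2\dd x$ inward, in such a way that the entropy relative to
$W^2\dd x$ is least.  The outcome is a Gibbs measure $\xi^2W^2\dd x$,
whose density is computed by a double Legendre transform.  It produces a
primal function $v=\xi W$ on $B$ and a dual function $u^*/\xi$, which can
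be carried back to $\Omega$ along the level sets of $u$.  The difference
$\|\nabla u\|_2^2-\|\nabla v\|_2^2$ is then a sum of three nonnegative
terms (Theorem~\ref{thm:deficit}).  The first is the deficit of the dual
function in the Poincar\'e inequality of $\Omega$, and it is the only
place where $\lambda_1(\Omega)$ enters.

The construction works in every dimension.  For an arbitrary open set,
$\lambda_1$ denotes the bottom of the Dirichlet spectrum.

\begin{mainthm}\label{thm:B}
Let $\Omega\subset\R^n$, $n\geq2$, be a nonempty open set with
$\lambda_1(\Omega)>0$, and let $B$ be the ball centered at the origin
with $\lambda_1(B)=\lambda_1(\Omega)$.  For every $u\in H_0^1(\Omega)$
there is a radial nonincreasing $v\in H_0^1(B)$ such that
\[
 \|v\|_2=\|u\|_2,\qquad \|\nabla v\|_2\leq\|\nabla u\|_2,\qquad
 \int_\Omega\Phi(u^2)\dd x\leq\int_B\Phi(v^2)\dd x
\]
for all convex nondecreasing $\Phi$ with $\Phi(0)=0$.  Consequently, on
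every nonempty open set $\Omega\subset\R^3$,
\begin{equation}\label{eq:sobolev}
 \|\nabla u\|_2^2\geq S\|u\|_6^2+\tfrac14\lambda_1(\Omega)\|u\|_2^2,
 \qquad u\in H_0^1(\Omega).
\end{equation}
\end{mainthm}

When $u$ is the first eigenfunction of $\Omega$, the function $v$ must be
a multiple of $W$, and Theorem~\ref{thm:B} reduces to a comparison of
Chiti \cite{Chiti1982}.  Splicing $u^*$ into $W$ is also a step in his
argument.  The closest result for arbitrary $u$ is the rearrangement of
Kohler-Jobin \cite{KJ1982}, in which the ball is selected by torsional
rigidity; see \cite{Brasco2014} and, for recent developments of both
results, \cite{ABC2026,CFMW2026}.  Test functions with prescribed level
sets go back to P\'olya and Szeg\H{o} \cite{PS1951}.  The density $\xi^2$
is a level function in the sense of Halperin \cite{Halperin1953}, known in
statistics as the estimator of Grenander \cite{Grenander1956}.

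\subsection*{Convex domains}

For part~(ii) we need a lower bound for the Robin function at one point.
We take a maximum point of the first eigenfunction and bound the heat
kernel there.  For $t>0$ and $|z|\leq\pi/2$ put
\begin{equation}\label{eq:b}
 b(t,z):=\sum_{j\in\Z}(-1)^j\exp\Bigl(-\frac{j\pi(j\pi+2z)}{4t}\Bigr).
\end{equation}
By the method of images, $(4\pi t)^{-1/2}e^{-z^2/4t}b(t,z)$ is the
Dirichlet heat kernel of $(-\pi/2,\pi/2)$ with pole at $0$.

\begin{mainthm}\label{thm:C}
Let $\Omega\subset\R^n$ be a bounded convex domain, scaled so that
$\lambda_1(\Omega)=1$.  Let $\varphi$ be its positive first
eigenfunction, with $\max\varphi=\varphi(x_0)=1$.  Then the Dirichlet
heat kernel of $\Omega$ satisfies
\[
 p_t(x,x_0)\geq(4\pi t)^{-n/2}e^{-|x-x_0|^2/4t}\,
 b\bigl(t,\arccos\varphi(x)\bigr)
 \qquad(t>0,\ x\in\Omega).
\]
\end{mainthm}

The two sides coincide on the slab $\{|x_n|<\pi/2\}$, with
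$\varphi=\cos x_n$.  We show that the right-hand side is a subsolution of
the heat equation.  Transplanting a model kernel in this way is the
method of Cheeger and Yau \cite{CY1981}, and comparison of a convex
domain with a slab through a gradient bound appears in work of Payne
\cite{Payne1981}.  Here the transplanted kernel depends on both
$|x-x_0|$ and $\varphi(x)$.  The resulting mixed term is controlled by
the log-concavity of $\varphi$, due to Brascamp and Lieb \cite{BL1976},
together with a differential inequality for $b$
(Lemma~\ref{lem:interval}).

\subsection*{Organization}

Section~\ref{sec:robin} states Druet's criterion and writes the Robin
function in terms of the heat kernel.  Section~\ref{sec:dual} contains
the dual construction and the proof of Theorem~\ref{thm:B}.  In
Section~\ref{sec:equality} the construction is applied to a Green
function, which gives the equality case.  Section~\ref{sec:heat} proves
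Theorem~\ref{thm:C}.  Section~\ref{sec:range} treats the slab and
perforated domains and completes the proof of Theorem~\ref{thm:A}.
Appendix~\ref{sec:appendix} derives a classical gradient bound in the
form needed in Section~\ref{sec:heat}.

\section{The threshold and the Robin function}\label{sec:robin}

Throughout, functions in $H_0^1$ are extended by zero, $B_r$ is the ball
of radius $r$ centered at the origin, $u\wedge\tau=\min\{u,\tau\}$, and
\[
 E(u):=\int|\nabla u|^2\dd x,\qquad
 Q_\lambda(u):=E(u)-\lambda\|u\|_2^2,\qquad
 g_t(x):=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}} .
\]

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain.  We use the
following standard properties of the Dirichlet heat kernel.  It is
continuous on $(0,\infty)\times\bar\Omega\times\bar\Omega$, it vanishes
when one of the points is on $\partial\Omega$, and it increases with the
domain.  The maximum principle and the semigroup property give
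\begin{gather}
 0\leq g_t(x-y)-p_t(x,y)\leq\sup_{0<s\leq t}\,
 \max_{x'\in\partial\Omega}g_s(x'-y),\label{eq:short}\\
 p_t(x,y)\leq e^{-\lambda_1(t-1)}\qquad(t\geq1).\label{eq:long}
\end{gather}

Now let $n=3$ and $0<\lambda<\lambda_1$.  The Green function
$G_\lambda(x,y)=\int_0^\infty e^{\lambda t}p_t(x,y)\dd t$ of
$-\Delta-\lambda$ is positive in $\Omega$ and vanishes continuously on
$\partial\Omega$.  Outside any neighborhood of $y$ it agrees with a
bounded function in $H_0^1(\Omega)$.  It differs from
$\cos(\sqrt\lambda|x-y|)/(4\pi|x-y|)$ by a smooth function of $x$, so
\begin{equation}\label{eq:expansion}
 G_\lambda(x,y)=\frac1{4\pi|x-y|}+\Rob_\lambda(y)+O(|x-y|).
\end{equation}
This defines the Robin function $\Rob_\lambda$.  Since
$\int_0^\infty g_t(x)\dd t=1/(4\pi|x|)$, dominated convergence, justified
by \eqref{eq:short} and \eqref{eq:long}, yields
\begin{equation}\label{eq:robin-heat}
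 \Rob_\lambda(y)=\int_0^\infty
 \bigl(e^{\lambda t}p_t(y,y)-(4\pi t)^{-3/2}\bigr)\dd t .
\end{equation}
Uniformly in $y$, the integrand is bounded above by the integrable
function equal to
\begin{equation}\label{eq:majorant}
 (e^{\lambda t}-1)(4\pi t)^{-3/2}\ \text{ for }t<1,
 \qquad e^{\lambda t-\lambda_1(t-1)}\ \text{ for }t\geq1 .
\end{equation}

\begin{proposition}\label{prop:druet}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and
$0<\lambda<\lambda_1$.  Then $\lambda>\lambda_*$ if and only if
$\Rob_\lambda(y)>0$ for some $y\in\Omega$.  Moreover,
$\Rob_{\lambda_*}(y)\geq0$ for some $y\in\Omega$.
\end{proposition}

\begin{proof}
For smooth domains the equivalence is the theorem of Druet
\cite{Druet2002}.  In general, let $\Omega_j\uparrow\Omega$ be smooth
domains.  Then $\lambda_*(\Omega_j)\downarrow\lambda_*(\Omega)$, because
the infimum in \eqref{eq:threshold} may be taken over
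$C_c^\infty(\Omega)$.  The heat kernels of $\Omega_j$ increase to that of
$\Omega$, and by \eqref{eq:robin-heat} so do the Robin functions.  Each
of the two conditions therefore holds for $\Omega$ exactly when it holds
for some $\Omega_j$.

For the last assertion take $\lambda^{(j)}\downarrow\lambda_*$ and points
$y_j\to y\in\bar\Omega$ with $\Rob_{\lambda^{(j)}}(y_j)>0$.  Fatou's
lemma, with the majorant \eqref{eq:majorant}, shows that the integral in
\eqref{eq:robin-heat} is nonnegative at $(\lambda_*,y)$.  If $y$ were on
the boundary, this integral would be $-\infty$.
\end{proof}

\section{The dual construction}\label{sec:dual}

In this section $\Omega$ and $B=B_R$ are as in Theorem~\ref{thm:B}, and
$\lambda_1=\lambda_1(\Omega)=\lambda_1(B)$.  Let $W$ be the positive
first eigenfunction of $B$ with $\|W\|_2=1$.  It is radial, Lipschitz and
nonincreasing, and we also write $W(r)$ for its profile.  We first record
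what symmetrization loses at each level.  We then construct the primal
and dual functions and compare their energies.

\subsection{The P\'olya--Szeg\H{o} defect}

Call $u\in L^2(\Omega)$ \emph{admissible} if $u\geq0$ and
$u\wedge\tau\in H_0^1(\Omega)$ for all $\tau>0$.  This class contains the
nonnegative functions in $H_0^1(\Omega)$ and the Green functions of
Section~\ref{sec:robin}.  Let $u^*(x)=U(|x|)$ be the Schwarz
rearrangement of $u$.  The P\'olya--Szeg\H{o} inequality
$E(f^*)\leq E(f)$ gives $u^*\wedge\tau\in H^1(\R^n)$.  Hence the
nonincreasing function $U$ is locally absolutely continuous on
$(0,\infty)$.  For bounded Borel sets $I\subset(0,\infty)$ put
\[
 m(I):=\int_{\{u\in I\}}|\nabla u|^2\dd x
       -\int_{\{u^*\in I\}}|\nabla u^*|^2\dd x .
\]

\begin{lemma}\label{lem:defect}
The measure $m$ is nonnegative and absolutely continuous.  If $\chi$ is
Lipschitz, $\chi(0)=0$ and $0<\tau<\infty$, then
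\begin{equation}\label{eq:defect}
 E\bigl(\chi(u\wedge\tau)\bigr)
 =E\bigl(\chi(u^*\wedge\tau)\bigr)+\int_0^\tau\chi'^2\dd m .
\end{equation}
If $u\in H_0^1(\Omega)$, one may also take $\tau=\infty$.
\end{lemma}

\begin{proof}
The P\'olya--Szeg\H{o} inequality for $(u\wedge\tau_2-\tau_1)_+$ says
that $m((\tau_1,\tau_2))\geq0$, and so $m\geq0$.  The gradient of a
Sobolev function vanishes almost everywhere on the preimage of a null
set, which gives absolute continuity.  Formula \eqref{eq:defect} is the
chain rule.
\end{proof}

\subsection{The Gibbs measure and the dual function}

If $U(R)=0$, then $u^*$ already vanishes outside $B$.  In this subsection
and in Theorem~\ref{thm:deficit} we assume that $U(R)>0$.

To explain the next lemma, suppose that $\|u\|_2=1$, and let $\mu$ and
$\nu$ be the laws of $|x|$ under $(u^*)^2\dd x$ and $W^2\dd x$.  If
$T(r)\leq r$ and $h$ is bounded and nonincreasing, the Gibbs variational
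principle gives
\[
 \Ent(T_\#\mu\mid\nu)\geq\int h\circ T\dd\mu-\log\int e^h\dd\nu
 \geq\int h\dd\mu-\log\int e^h\dd\nu .
\]
Equality holds when $T_\#\mu$ is proportional to $e^h\nu$ and $T$ moves
mass only inside intervals on which $h$ is constant.  The lemma solves
these two equality conditions, with $e^h=\xi^2$ possibly unbounded and
$T$ the monotone map from $\mu$ to $\xi^2\nu$.  Only its statement is
used afterwards.

\begin{lemma}\label{lem:gibbs}
There are a positive, nonincreasing, locally absolutely continuous
function $\xi$ on $(0,\infty)$ and a set $K\subset(0,R)$, closed in
$(0,\infty)$, such that $V:=\xi W$ and $v(x):=V(|x|)$ have the following
properties.
\begin{enumerate}
 \item $\int_{B_r}v^2\geq\int_{B_r}(u^*)^2$ for all $r>0$, with equality
 for $r\in K$ and $r=\infty$.
 \item $V=U$ on $K$.
 \item $\xi$ is constant on each component of $(0,\infty)\setminus K$.
\end{enumerate}
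\end{lemma}

\begin{proof}
Put $N(r)=\int_{B_r}W^2$, an increasing bijection of $[0,R]$ onto
$[0,1]$.  Define $P$ on $[0,1]$ by
\[
 P(N(r))=\int_{B_r}(u^*)^2\quad(0\leq r<R),\qquad P(1)=\|u\|_2^2 .
\]
Then $P$ is continuous on $[0,1)$ and $C^1$ on $(0,1)$, with
$P'(N(r))=U(r)^2/W(r)^2$.  Since $U(R)>0$, we have $P(1^-)<P(1)$.

Let $\widehat P$ be the infimum of the affine majorants of $P$.  This is
the double Legendre transform of $P$ in the concave sense, that is, its
least concave majorant.  We have $sP(1)\leq\widehat P(s)\leq P(1)$, and
for each $\varepsilon>0$ there is $L$ with
$\widehat P(s)\leq\varepsilon+Ls$.  Thus $\widehat P$ is continuous on
$[0,1]$ and agrees with $P$ at both endpoints.  It is affine on each
component of the open set $\{s\in(0,1):\widehat P(s)>P(s)\}$.  One of
these components has the form $(s_0,1)$, and the slope there is
$(P(1)-P(s_0))/(1-s_0)>0$.  At any point of $(0,1)$ outside this open
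set, $\widehat P$ lies between $P$ and a supporting line, so it is
differentiable and $\widehat P'=P'$.  Being concave and differentiable,
$\widehat P$ is $C^1$ on $(0,1)$.

Set
\[
 K:=\{r\in(0,R):\widehat P(N(r))=P(N(r))\},\qquad
 \xi(r):=\widehat P'(N(r))^{1/2}\quad(0<r<R),
\]
and continue $\xi$ as a constant for $r\geq R$.  Then
$\int_{B_r}v^2=\widehat P(N(r))$ for $r\leq R$, and (i)--(iii) follow.

It remains to check absolute continuity.  If $K$ is empty, $\xi$ is
constant.  Otherwise let $r_0=\max K<R$, and let $0<r_1<r_2$.  If
$[r_1,r_2]$ misses $K$, then $\xi(r_1)=\xi(r_2)$.  If not, $\xi(r_1)$ and
$\xi(r_2)$ are the values of $U/W$ at the first and last points of
$K\cap[r_1,r_2]$.  In both cases
\[
 |\xi(r_1)-\xi(r_2)|\leq\int_{[r_1,r_2]\cap(0,r_0]}|(U/W)'|\dd r,
\]
and $U/W$ is locally absolutely continuous on $(0,r_0]$.
\end{proof}

Let $J_i$ be the components of $(0,\infty)\setminus K$, with $J_0$ the
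unbounded one.  Let $c_i$ be the value of $\xi$ on $J_i$ and put
$A_i=\{x:|x|\in J_i\}$.  Then $c_0=\min\xi$, and part~(i) gives
\begin{equation}\label{eq:masses}
 \int_{A_i}(u^*)^2\dd x=c_i^2\int_{A_i}W^2\dd x .
\end{equation}
The \emph{dual function} is $\Psi:=U/\xi$.  Up to the constants $c_i$,
the pair $(V,\Psi)$ arises from $(U,W)$ by exchanging the two functions
on the intervals $J_i$:
\begin{equation}\label{eq:exchange}
 (V,\Psi)=(U,W)\ \text{ on }K,\qquad
 (V,\Psi)=(c_iW,U/c_i)\ \text{ on }J_i .
\end{equation}
All four functions are locally absolutely continuous, so the same
relations hold almost everywhere for their derivatives.

\begin{lemma}\label{lem:chi}
There is a Lipschitz function $\chi$ on $[0,\infty)$ such that
$\chi(0)=0$, $\Psi=\chi(U)$ and $0\leq\chi'\leq1/c_0$.  Moreover, for
each $r>0$ one has $\chi'\leq1/\xi(r)$ almost everywhere on
$(U(r),\infty)$.
\end{lemma}

\begin{proof}
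On $J_i$ we have $\Psi'=U'/\xi$.  Almost everywhere on $K$ we have
$\Psi'=W'\leq0$ and $U'=\xi W'+\xi'W\leq\xi\Psi'$.  Hence
$0\leq-\Psi'\leq-U'/\xi$ almost everywhere, and
\[
 0\leq\Psi(r_1)-\Psi(r_2)\leq\frac{U(r_1)-U(r_2)}{\xi(r_2)}
 \qquad(0<r_1<r_2).
\]
Thus $\chi(U(r)):=\Psi(r)$ is well defined on the range of $U$ and has
the stated bounds there.  Both $U$ and $\Psi$ tend to zero at infinity,
so $\chi$ extends continuously with $\chi(0)=0$.  If $U$ is bounded, we
continue $\chi$ as a constant above $\sup U$.
\end{proof}

\subsection{The deficit identity}

For Green functions we need a truncated form of the identity.  We
therefore allow two choices of parameters: either $\rho\in K$ and
$\tau=U(\rho)$, or, when $u\in H_0^1(\Omega)$, $\rho=0$ and
$\tau=\infty$.  Put $W_\rho=W\wedge W(\rho)$ and
\[
 \delta_i:=\int_{A_i}\bigl(|\nabla u^*|^2-c_i^2|\nabla W|^2\bigr)\dd x .
\]
Sums over $i$ run over the components $J_i\subset(\rho,\infty)$.

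\begin{theorem}\label{thm:deficit}
One has $v\wedge\tau\in H_0^1(B)$,
$\|v\wedge\tau\|_2=\|u\wedge\tau\|_2$, and
\begin{equation}\label{eq:deficit}
 E(u\wedge\tau)-E(v\wedge\tau)+c_0^2\,Q_{\lambda_1}(W_\rho)
 =D_1+D_2+D_3,
\end{equation}
where the three quantities
\begin{align*}
 D_1&:=c_0^2\,Q_{\lambda_1}\bigl(\chi(u\wedge\tau)\bigr),\\
 D_2&:=\sum_{i\neq0}\Bigl(1-\frac{c_0^2}{c_i^2}\Bigr)\delta_i,\\
 D_3&:=\int_0^\tau\bigl(1-c_0^2\chi'^2\bigr)\dd m
\end{align*}
are nonnegative.
\end{theorem}

\begin{proof}
Fix $i\neq0$ with $J_i\subset(\rho,\infty)$.  Consider the function equal
to $u^*/c_i$ on $A_i$ and to $W$ elsewhere.  It belongs to $H_0^1(B)$,
because $U=c_iW$ at the nonzero endpoints of $J_i$.  Its norm in $L^2$ is
one, by \eqref{eq:masses}.  Its energy is therefore at least $E(W)$,
which means that $\delta_i\geq0$.

In particular $\int_{A_i}|\nabla v|^2\leq\int_{A_i}|\nabla u^*|^2$ for
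these $i$.  By \eqref{eq:exchange}, $v$ has finite energy on
$\{|x|>\rho\}$, and the series below converge absolutely.  Since $V$ is
nonincreasing and vanishes on $[R,\infty)$, we obtain
$v\wedge\tau\in H_0^1(B)$.  For $\rho=0$ this uses that a point is
removable for $H^1$ when $n\geq2$.

The functions $u^*\wedge\tau$, $v\wedge\tau$, $\chi(u^*\wedge\tau)$ and
$W_\rho$ have profiles $U,V,\Psi,W$ on $(\rho,\infty)$.  On $B_\rho$ the
first two equal $\tau$ and the last two equal $W(\rho)$.  Hence
\eqref{eq:masses}, \eqref{eq:exchange} and equimeasurability give
\[
 \|u\wedge\tau\|_2=\|v\wedge\tau\|_2,\qquad
 \|\chi(u\wedge\tau)\|_2=\|W_\rho\|_2 .
\]
From \eqref{eq:exchange} and Lemma~\ref{lem:defect} we then get
\begin{align*}
 E(u\wedge\tau)-E(v\wedge\tau)&=\sum_i\delta_i+\int_0^\tau\dd m,\\
 Q_{\lambda_1}\bigl(\chi(u\wedge\tau)\bigr)-Q_{\lambda_1}(W_\rho)
 &=\sum_i\frac{\delta_i}{c_i^2}+\int_0^\tau\chi'^2\dd m .
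\end{align*}
Subtract $c_0^2$ times the second line from the first.  The term
$\delta_0$, the only one of unknown sign, cancels, and
\eqref{eq:deficit} follows.

Finally, $D_1\geq0$ because $\chi(u\wedge\tau)\in H_0^1(\Omega)$ and
$\lambda_1=\lambda_1(\Omega)$.  We have $D_2\geq0$ because $c_i\geq c_0$,
and $D_3\geq0$ by Lemmas~\ref{lem:defect} and~\ref{lem:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replace $u$ by $|u|$.  If $U(R)=0$, take $v=u^*$.  Otherwise take $v$
from Lemma~\ref{lem:gibbs} and apply Theorem~\ref{thm:deficit} with
$\rho=0$.  Since $Q_{\lambda_1}(W)=0$, we obtain $E(v)\leq E(u)$ and
$\|v\|_2=\|u\|_2$.  Both $v^2$ and $(u^*)^2$ are radial and
nonincreasing, so Lemma~\ref{lem:gibbs}(i) and the majorization theorem
of Hardy, Littlewood and P\'olya \cite{HLP1929} give the inequality for
$\Phi$.

For $n=3$, the choice $\Phi(s)=s^3$ and \eqref{eq:ball} yield
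\[
 Q_{\lambda_1/4}(u)\geq Q_{\lambda_1/4}(v)\geq S\|v\|_6^2\geq S\|u\|_6^2 .
\]
If $\lambda_1(\Omega)=0$, then \eqref{eq:sobolev} is the Sobolev
inequality.
\end{proof}

\begin{remark}
For $n=2$ and $\Phi(s)=e^{4\pi s}-1$, Theorem~\ref{thm:B} gives
\[
 \int_\Omega\bigl(e^{4\pi u^2}-1\bigr)\dd x
 \leq\frac{\pi j_{0,1}^2\,(\mathrm{MT}-1)}{\lambda_1(\Omega)}
 \qquad\bigl(u\in H_0^1(\Omega),\ \|\nabla u\|_2\leq1\bigr),
\]
and disks show that the constant is optimal.  Here $j_{0,1}$ is the first
zero of the Bessel function of order zero, and
$\mathrm{MT}\approx4.402732$ is the normalized Moser--Trudinger supremum
of the disk, computed in \cite{LS2026}.
\end{remark}

\section{The equality case in the lower bound}\label{sec:equality}

At the threshold there is in general no minimizer to which
Theorem~\ref{thm:B} could be applied.  We apply the deficit identity to
the Green function instead.  This gives a sharp upper bound for the Robin
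function at every frequency below $\lambda_1$.

\begin{proposition}\label{prop:robin-upper}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with
$\lambda_1(\Omega)=1$.  For $0<\sigma<1$ and $y\in\Omega$,
\[
 \Rob_{\sigma^2}(y)\leq-\frac{\sigma\cot\pi\sigma}{4\pi},
\]
with equality if and only if $\Omega$ is a ball centered at $y$.
\end{proposition}

\begin{proof}
We may assume $y=0$.  Put $\lambda=\sigma^2$, $G=G_\lambda(\cdot,0)$ and
$\gamma=\Rob_\lambda(0)$.  The ball $B$ has radius $\pi$, and its Green
function with pole at the center has the profile
\[
 \Gamma(r)=\frac{\sin\sigma(\pi-r)}{4\pi r\sin\pi\sigma}
 =\frac1{4\pi r}+\gamma_B+O(r),
 \qquad\gamma_B:=-\frac{\sigma\cot\pi\sigma}{4\pi}.
\]
This proves equality for the ball.  In general we use the notation of
Section~\ref{sec:dual} with $u=G$.  Since $G$ is bounded away from the
pole, \eqref{eq:expansion} gives
\begin{equation}\label{eq:U-expansion}
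 U(r)=\frac1{4\pi r}+\gamma+O(r)\qquad(r\to0).
\end{equation}

\emph{Step 1: truncation.}  We claim that there are a number $\tau_0$, a
radial function $v$ and a sequence $\rho\to0$ with the following
properties.  With $\tau=U(\rho)$, the function $v\wedge\tau$ belongs to
$H_0^1(B)$, equals $\tau$ on $B_\rho$, and satisfies
\begin{equation}\label{eq:step1}
 \liminf_{\rho\to0}
 \bigl(Q_\lambda(G\wedge\tau)-Q_\lambda(v\wedge\tau)\bigr)
 \geq\tfrac34\,m((\tau_0,\infty)).
\end{equation}
If $U(\pi)=0$, this holds with $v=u^*$, by Lemma~\ref{lem:defect}.

Let $U(\pi)>0$.  Since $U/W\to\infty$ at the origin,
Lemma~\ref{lem:gibbs}(i) forces $\xi(r)\to\infty$ as $r\to0$.  Hence $K$
accumulates at $0$.  Choose $r_1$ with $\xi(r_1)\geq2c_0$ and put
$\tau_0=U(r_1)$.  By Lemma~\ref{lem:chi}, $1-c_0^2\chi'^2\geq\frac34$
almost everywhere on $(\tau_0,\infty)$.  Now apply
Theorem~\ref{thm:deficit} with $\rho\in K$ tending to zero.  The norms of
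$G\wedge\tau$ and $v\wedge\tau$ in $L^2$ are equal, and
$Q_{\lambda_1}(W_\rho)\to Q_{\lambda_1}(W)=0$.  This proves
\eqref{eq:step1}.

\emph{Step 2: the inequality.}  The function $G\wedge\tau$ is constant
near the pole, so it may be used to test
$-\Delta G-\lambda G=\delta$, where $\delta$ is the Dirac mass at $0$.
With \eqref{eq:U-expansion} we get
\[
 Q_\lambda(G\wedge\tau)=\tau+\lambda\tau\int(G-\tau)_+\dd x=\tau+O(\rho).
\]
The form $Q_\lambda$ is positive on $H_0^1(B\setminus\bar B_\rho)$.
Hence, among functions on this annulus with boundary values $\tau$ on
$\partial B_\rho$ and $0$ on $\partial B$, it is minimized by
$\tau\Gamma/\Gamma(\rho)$.  Since
$4\pi\rho^2|\Gamma'(\rho)|=1+O(\rho^2)$ and
$\tau-\Gamma(\rho)=\gamma-\gamma_B+O(\rho)$,
\[
 Q_\lambda(v\wedge\tau)
 \geq\frac{4\pi\rho^2|\Gamma'(\rho)|\,\tau^2}{\Gamma(\rho)}
   -\lambda\tau^2|B_\rho|
 =\tau+\gamma-\gamma_B+O(\rho).
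\]
Inserting both expansions in \eqref{eq:step1} gives
\begin{equation}\label{eq:step2}
 \gamma_B-\gamma\geq\tfrac34\,m((\tau_0,\infty))\geq0 .
\end{equation}

\emph{Step 3: equality.}  Suppose that $\gamma=\gamma_B$.  Choose
$\tau_1>\tau_0$ so large that $\nabla G\neq0$ on
$\{G\geq\tau_1\}\setminus\{0\}$, let $\tau_2>\tau_1$, and put
$f=(G\wedge\tau_2-\tau_1)_+$.  By \eqref{eq:step2}, $E(f)=E(f^*)$.  By
the coarea formula, $|\{G>\tau\}|$ is a $C^1$ function of
$\tau\in[\tau_1,\tau_2]$.  Thus $U$ has a $C^1$ inverse on this range of
values, and
\[
 |\{\nabla f^*=0\}\cap\{0<f^*<\max f\}|=0 .
\]
Under this condition, equality in the P\'olya--Szeg\H{o} inequality for a
compactly supported $f$ implies that $f$ is a translate of $f^*$, by the
theorem of Brothers and Ziemer \cite{BZ1988}.

Consequently $G$ is radial about some point $x_1$ on an open annulus.
There it equals $Z(|x-x_1|)$, where
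$Z(r)=(\alpha\cos\sigma r+\beta\sin\sigma r)/r$ for some constants
$\alpha,\beta$.  By analyticity the same is true on the connected set
$\Omega\setminus\{0,x_1\}$, and the singularity of $G$ forces $x_1=0$.
Let $R'$ be the first zero of $Z$.  Since $G>0$ in $\Omega$, we have
$\Omega\subset B_{R'}$.  Since $G=0$ on $\partial\Omega$, no boundary
point lies in $B_{R'}$.  Hence $\Omega=B_{R'}$.
\end{proof}

\section{The heat kernel of a convex domain}\label{sec:heat}

We prove Theorem~\ref{thm:C}.  The subsolution property rests on two
inequalities, one for the kernel of the interval and one for the first
eigenfunction of $\Omega$.  They are linked by the functions
\[
 \eta(z):=\tfrac12\cot z\,(1-z\cot z),\qquad \kappa(z):=z-\eta(z),
 \qquad 0<z\leq\tfrac\pi2 .
\]
We have $\eta\geq0$ and $\eta(0^+)=\eta(\pi/2)=0$.  Direct computation
gives
\begin{equation}\label{eq:kappa}
\begin{gathered}
 2\kappa-z=\frac{z-\sin z\cos z}{\sin^2z}\geq0,\qquad
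 \kappa'=\frac12+\frac{1-z\cot z}{\sin^2z}>0,\\
 \kappa'+(2\kappa-z)\cot z=\frac32 .
\end{gathered}
\end{equation}
In particular $\kappa'\leq3/2$.

\subsection{A differential inequality on the interval}

The function $b$ of \eqref{eq:b} is even and entire in $z$, and the heat
equation for the kernel of the interval becomes
\begin{equation}\label{eq:b-pde}
 b_t=b_{zz}-\frac zt\,b_z .
\end{equation}
We use Jacobi's triple product
\begin{equation}\label{eq:jacobi}
 \sum_{j\in\Z}(-1)^jq^{j^2}w^j
 =\prod_{k\geq1}(1-q^{2k})(1-q^{2k-1}w)(1-q^{2k-1}w^{-1}).
\end{equation}
For $q=e^{-\pi^2/4t}$ and $w=e^{-\pi z/2t}$ the left-hand side is
$b(t,z)$.  If $0\leq z\leq\pi/2$, every factor lies in $[0,1]$.  The
product of the last two factors with index $k$ is
$1-2q^{2k-1}\cosh(\pi z/2t)+q^{4k-2}$, which decreases in $z$.  Therefore
\begin{equation}\label{eq:b-basic}
 0\leq b\leq1,\quad b_z\leq0\quad(0\leq z\leq\tfrac\pi2),
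 \qquad b(t,\tfrac\pi2)=0 .
\end{equation}

\begin{lemma}\label{lem:interval}
For $t>0$ and $0<z\leq\pi/2$,
\[
 b_{zz}\leq\Bigl(\cot z+\frac{\kappa(z)}t\Bigr)b_z .
\]
\end{lemma}

\begin{proof}
Put $Y=-b_z\geq0$, $\ell=\cot z+\kappa/t$ and $F=Y_z-\ell Y$.  We prove
$F\geq0$ by the maximum principle.

\emph{Step 1: the equation.}  Let
$L=\partial_t-\partial_z^2+(z/t)\partial_z+2/t$.  Differentiating
\eqref{eq:b-pde} once and twice gives $LY=Y/t$ and $LY_z=0$.  Using
$Y_z=F+\ell Y$, we obtain
\[
 LF-2\ell_zF
 =\Bigl(\ell_{zz}+2\ell\ell_z-\ell_t-\frac{z\ell_z+\ell}t\Bigr)Y .
\]
Since $(\cot z)''+2\cot z\,(\cot z)'=0$, the bracket equals
\[
 \frac1t\bigl(\kappa'+(2\kappa-z)\cot z\bigr)'
 +\frac{\kappa'(2\kappa-z)}{t^2},
\]
which is nonnegative by \eqref{eq:kappa}.  Thus $\widetilde F=F/t^2$
satisfies
\begin{equation}\label{eq:F}
 \widetilde F_t-\widetilde F_{zz}+\frac zt\widetilde F_z
 +\Bigl(\frac2{\sin^2z}+\frac{4-2\kappa'}t\Bigr)\widetilde F\geq0,
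\end{equation}
and the coefficient of $\widetilde F$ is positive.

\emph{Step 2: boundary values.}  Since $Y$ is smooth and odd in $z$, the
function $F$ extends continuously to $z=0$ with value zero.  At $z=\pi/2$
we have $b_t=0$ and $\ell=\pi/2t$, so \eqref{eq:b-pde} gives $F=0$ there
too.

\emph{Step 3: small times.}  We claim that there are $C,c>0$ such that
\begin{equation}\label{eq:initial}
 F(t,z)\geq-Ce^{-c/t}\qquad(0<t\leq\tfrac12,\ 0\leq z\leq\tfrac\pi2).
\end{equation}
On $[0,\pi/4]$, the series \eqref{eq:b} shows that $Y$ and $Y_z$ are
$O(e^{-c/t})$.  Moreover $|Y\cot z|\leq\max_{[0,\pi/4]}|Y_z|$, because
$Y(t,0)=0$.  This gives the claim on $[0,\pi/4]$.  On $[\pi/4,\pi/2]$,
the terms with $j\neq-1$ contribute $O(e^{-c/t})$ to $F$, while the term
$j=-1$ contributes
\[
 \frac\pi{2t}\,e^{-\pi(\pi-2z)/4t}
 \Bigl(\frac{\pi/2-\kappa(z)}t-\cot z\Bigr).
\]
This is nonnegative for $t\leq1/2$, because
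$\pi/2-\kappa\geq\pi/2-z\geq\cos z\geq\frac12\cot z$ on this interval.

\emph{Step 4: conclusion.}  Let $0<\varepsilon<\min\{1/2,T\}$.  By
\eqref{eq:F} and Step~2, a negative minimum of $\widetilde F$ on
$[\varepsilon,T]\times[0,\pi/2]$ can occur only at $t=\varepsilon$.  By
\eqref{eq:initial},
$\widetilde F\geq-C\varepsilon^{-2}e^{-c/\varepsilon}$ on this rectangle.
Let $\varepsilon\to0$.
\end{proof}

\subsection{The first eigenfunction}

Let $\Omega$ and $\varphi$ be as in Theorem~\ref{thm:C}, with $x_0=0$.
The function $f=-\log\varphi$ is convex, by the theorem of Brascamp and
Lieb \cite{BL1976}.  We also need the bound
\begin{equation}\label{eq:gradient}
 |\nabla\varphi|^2+\varphi^2\leq1\quad\text{in }\Omega
\end{equation}
of Payne and Stakgold \cite{PSt1973}.  A proof that requires no boundary
regularity is given in Appendix~\ref{sec:appendix}.  Put
$\theta=\arccos\varphi\in[0,\pi/2]$.  The set $\{\theta>0\}$ is open and
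dense in $\Omega$, because $\Delta\varphi<0$.  On this set $\theta$ is
smooth, and we write $s=|\nabla\theta|$.

\begin{lemma}\label{lem:geometry}
At every point of $\Omega$ where $\theta>0$,
\[
 s\leq1,\qquad\Delta\theta=(1-s^2)\cot\theta,\qquad
 x\cdot\nabla\theta\geq s^2\theta+(1-s^2)\eta(\theta).
\]
\end{lemma}

\begin{proof}
The first two assertions restate \eqref{eq:gradient} and
$\Delta\varphi=-\varphi$.  For the third we combine two lower bounds for
$x\cdot\nabla\theta$.  Note that $f=-\log\cos\theta$ and
$\nabla f=\tan\theta\,\nabla\theta$.

Since $\theta(0)=0$ and $s\leq1$, we have $\theta(x')\leq|x'|$ on
$\bar\Omega$.  As $\theta=\pi/2$ on $\partial\Omega$, it follows that
$B_{\pi/2}\subset\Omega$.  If $s(x)>0$, the point
$x'=\theta(x)\nabla\theta(x)/s(x)$ therefore lies in $\Omega$ and
satisfies $f(x')\leq f(x)$.  Convexity gives
$\nabla f(x)\cdot(x'-x)\leq0$, that is,
\begin{equation}\label{eq:support}
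 x\cdot\nabla\theta\geq s\theta .
\end{equation}
This is trivially true if $s(x)=0$.

Convexity and $f(0)=0$ also give
\[
 \tan\theta\;x\cdot\nabla\theta=x\cdot\nabla f\geq-\log\cos\theta
 \geq1-\cos\theta\geq1-\theta\cot\theta,
\]
so that
\begin{equation}\label{eq:radial}
 x\cdot\nabla\theta\geq2\eta(\theta).
\end{equation}
Add $s$ times \eqref{eq:support} to $1-s$ times \eqref{eq:radial}, and
use $2(1-s)\geq1-s^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Put $\tilde b(t,x)=b(t,\theta(x))$.  The function $b$ is analytic in
$z^2$, and $(\arccos\varphi)^2$ is analytic in $\varphi$ near
$\varphi=1$.  Hence $\tilde b$ is smooth on $(0,\infty)\times\Omega$.
Where $\theta>0$, equation \eqref{eq:b-pde} and the formula for
$\Delta\theta$ give
\begin{align*}
 \frac{(\partial_t-\Delta)(g_t\tilde b)}{g_t}
 &=\partial_t\tilde b-\Delta\tilde b+\frac xt\cdot\nabla\tilde b\\
 &=(1-s^2)\bigl(b_{zz}-b_z\cot\theta\bigr)
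   +\frac{b_z}t\,(x\cdot\nabla\theta-\theta)\\
 &=(1-s^2)\Bigl[b_{zz}-\Bigl(\cot\theta+\frac{\kappa(\theta)}t\Bigr)b_z\Bigr]\\
 &\qquad+\frac{b_z}t\,
   \bigl[x\cdot\nabla\theta-s^2\theta-(1-s^2)\eta(\theta)\bigr].
\end{align*}
Both terms are nonpositive, by Lemmas~\ref{lem:interval}
and~\ref{lem:geometry} and \eqref{eq:b-basic}.  By continuity,
$g_t\tilde b$ is a subsolution of the heat equation in all of
$(0,\infty)\times\Omega$.

The difference $g_t\tilde b-p_t(\cdot,0)$ is continuous on
$(0,\infty)\times\bar\Omega$ and vanishes on $\partial\Omega$.  Since
$\tilde b\leq1$, its positive part tends to zero uniformly as $t\to0$, by
\eqref{eq:short}.  The maximum principle gives
$g_t\tilde b\leq p_t(\cdot,0)$.
\qed

\section{The range of the quotient}\label{sec:range}

We return to $n=3$.  Integrating Theorem~\ref{thm:C} in time compares the
Robin function of a convex domain with that of a slab.  We compute the
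latter, then show that no such comparison survives without convexity, and
finally collect the results.

\subsection{The slab}

Let $\Sigma=\{x\in\R^3:|x_3|<\pi/2\}$, so that $\lambda_1(\Sigma)=1$.
Its heat kernel $p_t^\Sigma$ is the product of the kernels of the plane
and of the interval.  The following computation explains the number $4/9$
in \eqref{eq:wang}.

\begin{lemma}\label{lem:slab}
One has $p_t^\Sigma(y,y)\leq p_t^\Sigma(0,0)=(4\pi t)^{-3/2}b(t,0)$ for
all $y\in\Sigma$.  For $0\leq\sigma<1$,
\begin{equation}\label{eq:slab}
 \int_0^\infty\bigl(e^{\sigma^2t}p_t^\Sigma(0,0)-(4\pi t)^{-3/2}\bigr)\dd t
 =-\frac1{2\pi^2}\log\Bigl(2\cos\frac{\pi\sigma}2\Bigr).
\end{equation}
The right-hand side vanishes at $\sigma=2/3$.
\end{lemma}

\begin{proof}
The eigenfunction expansion on the interval gives
\[
 p_t^\Sigma(y,y)=\frac1{4\pi^2t}\sum_{j\geq1}e^{-j^2t}
 \bigl(1-(-1)^j\cos2jy_3\bigr).
\]
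By \eqref{eq:jacobi} with $q=e^{-t}$ and $w=e^{2iy_3}$, the sum
$\sum_{j\in\Z}(-1)^je^{-j^2t}\cos2jy_3$ is smallest at $y_3=0$.  This
proves the first assertion.

For $\sigma=0$ we integrate the series \eqref{eq:b} term by term.  This
is allowed because the terms with $j\geq1$ alternate in sign and decrease
in size.  The left-hand side of \eqref{eq:slab} is then
\[
 2\sum_{j\geq1}\frac{(-1)^j}{4\pi\cdot j\pi}=-\frac{\log2}{2\pi^2}.
\]
Next, $p_t^\Sigma(0,0)=(2\pi^2t)^{-1}\sum e^{-j^2t}$, where $j$ runs over
the positive odd integers.  Frullani's integral gives
\[
 \int_0^\infty(e^{\sigma^2t}-1)\,p_t^\Sigma(0,0)\dd t
 =-\frac1{2\pi^2}\sum_{j\text{ odd}}\log\Bigl(1-\frac{\sigma^2}{j^2}\Bigr)
 =-\frac1{2\pi^2}\log\cos\frac{\pi\sigma}2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:robin-lower}
Let $\Omega\subset\R^3$ be a bounded convex domain with
$\lambda_1(\Omega)=1$, and let $x_0$ be a maximum point of its positive
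first eigenfunction.  Then
\[
 \Rob_{\sigma^2}(x_0)>-\frac1{2\pi^2}
 \log\Bigl(2\cos\frac{\pi\sigma}2\Bigr)\qquad(0<\sigma<1).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:C}, $p_t(x_0,x_0)\geq p_t^\Sigma(0,0)$ for all $t$.
The inequality is strict for large $t$, since
$p_t(x_0,x_0)\geq e^{-t}/\|\varphi\|_2^2$ while
$p_t^\Sigma(0,0)=O(e^{-t}/t)$.  Now use \eqref{eq:robin-heat} and
\eqref{eq:slab}.
\end{proof}

\subsection{Perforated domains}

Many small holes act like a constant potential, which shifts $\lambda_*$
and $\lambda_1$ by the same amount.  Such domains were used in a similar
way for the torsional rigidity in \cite{BFNT2016}.

Fix $\Lambda>0$.  Let $\Omega_\varepsilon$ be the unit ball $B_1$ minus
the closed balls of radius $\Lambda\varepsilon^3/4\pi$ centered at those
$x\in\varepsilon\Z^3$ for which the cube of side $\varepsilon$ with
center $x$ lies in $B_1$.  For small $\varepsilon$ this is a smooth
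bounded domain.  We use the following homogenization theorem
\cite{RT1975,CM1997}, in the operator norm form of \cite{KP2018}: the
inverse of the Dirichlet Laplacian of $\Omega_\varepsilon$, extended by
zero, satisfies
\begin{equation}\label{eq:homogenization}
 \bigl\|(-\Delta_{\Omega_\varepsilon})^{-1}
 -(-\Delta_{B_1}+\Lambda)^{-1}\bigr\|_{L^2(B_1)\to L^2(B_1)}
 \longrightarrow0\qquad(\varepsilon\to0).
\end{equation}

\begin{proposition}\label{prop:perforated}
As $\varepsilon\to0$,
\[
 \lambda_1(\Omega_\varepsilon)\to\pi^2+\Lambda,\qquad
 \liminf\lambda_*(\Omega_\varepsilon)\geq\Lambda .
\]
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:homogenization}.  By the
functional calculus, the semigroups
$T_t^\varepsilon=e^{t\Delta_{\Omega_\varepsilon}}$ converge in norm to
$T_t=e^{-\Lambda t}e^{t\Delta_{B_1}}$ for each $t>0$.  Let
$p^\varepsilon_t$ be the heat kernel of $\Omega_\varepsilon$.  For
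$y\in\Omega_\varepsilon$ and $0<2s<t$, let $h$ be the restriction of
$g_s(\cdot-y)$ to $B_1$.  Dirichlet heat kernels are nonnegative and
bounded by the free kernel, so
\[
 p_t^\varepsilon(y,y)\leq\langle h,T^\varepsilon_{t-2s}h\rangle
 \leq\frac{e^{-\Lambda(t-2s)}}{(4\pi t)^{3/2}}
 +\frac{\|T_{t-2s}^\varepsilon-T_{t-2s}\|}{(8\pi s)^{3/2}} .
\]
Letting $\varepsilon\to0$ and then $s\to0$, we obtain
\[
 \limsup_{\varepsilon\to0}\,\sup_yp_t^\varepsilon(y,y)
 \leq e^{-\Lambda t}(4\pi t)^{-3/2}.
\]

Fix $0<\lambda<\Lambda$.  For small $\varepsilon$ we have
$\lambda_1(\Omega_\varepsilon)\geq\Lambda$, so the majorant
\eqref{eq:majorant} can be chosen independent of $\varepsilon$.  By
\eqref{eq:robin-heat} and Fatou's lemma, the Robin functions
$\Rob_\lambda^\varepsilon$ of $\Omega_\varepsilon$ satisfy
\[
 \limsup_{\varepsilon\to0}\,\sup_y\Rob_\lambda^\varepsilon(y)
 \leq\int_0^\infty\frac{e^{-(\Lambda-\lambda)t}-1}{(4\pi t)^{3/2}}\dd t<0 .
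\]
Proposition~\ref{prop:druet} gives
$\lambda_*(\Omega_\varepsilon)\geq\lambda$ for small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Both $\lambda_*$ and $\lambda_1$ are nonincreasing under inclusion and
homogeneous of degree $-2$ under dilations.  In parts (i) and (ii) we may
therefore assume $\lambda_1(\Omega)=1$.

The inequality in part~(i) is \eqref{eq:sobolev}, and balls give equality
by \eqref{eq:ball}.  If $\lambda_*(\Omega)=1/4$, then
Proposition~\ref{prop:druet} provides $y\in\Omega$ with
$\Rob_{1/4}(y)\geq0$.  Equality then holds in
Proposition~\ref{prop:robin-upper} with $\sigma=1/2$, so $\Omega$ is a
ball.

For part~(ii), Proposition~\ref{prop:robin-lower} with $\sigma=2/3$ gives
$\Rob_{4/9}(x_0)>0$.  Hence $\lambda_*(\Omega)<4/9$ by
Proposition~\ref{prop:druet}.

For part~(iii), consider the ellipsoids
\[
 \mathcal E_a:=\bigl\{x:(x_1^2+x_2^2)/a^2+x_3^2<\pi^2/4\bigr\},
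 \qquad a\geq1 .
\]
For $a<a'$ we have
$\mathcal E_a\subset\mathcal E_{a'}\subset(a'/a)\mathcal E_a$.  Thus
$\lambda_*(\mathcal E_a)/\lambda_1(\mathcal E_a)$ is continuous in $a$,
and it equals $1/4$ at $a=1$.  As $a\to\infty$ the ellipsoids increase to
$\Sigma$, so $\lambda_1(\mathcal E_a)\downarrow1$.  Their heat kernels
are at most $p_t^\Sigma$, and Lemma~\ref{lem:slab} gives
$\Rob_{4/9}\leq0$ on $\mathcal E_a$.  By Proposition~\ref{prop:druet},
$\lambda_*(\mathcal E_a)\geq4/9$.  Together with part~(ii), this shows
that the quotient tends to $4/9$, and so it takes every value in
$[1/4,4/9)$.

Finally, by Proposition~\ref{prop:perforated} the supremum in part~(iv)
is at least $\Lambda/(\pi^2+\Lambda)$ for every $\Lambda>0$.  It is at
most one because $\lambda_*<\lambda_1$.
\qed

\appendix

\section{The gradient bound via log-concavity}\label{sec:appendix}

We prove \eqref{eq:gradient} on an arbitrary bounded convex domain.  The
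function $f=-\log\varphi$ is nonnegative, smooth and convex, and it tends
to infinity at $\partial\Omega$.  It satisfies
$\Delta f=1+|\nabla f|^2$.  The eigenvalues of $D^2f$ are nonnegative, so
each of them is at most $1+|\nabla f|^2$.  Put
\[
 H:=\log\bigl(|\nabla\varphi|^2+\varphi^2\bigr)
 =\log\bigl(1+|\nabla f|^2\bigr)-2f .
\]
Along a solution of $\dot x=-\nabla f(x)$,
\[
 \frac{\mathrm d}{\mathrm dt}H(x(t))
 =2|\nabla f|^2-\frac{2D^2f(\nabla f,\nabla f)}{1+|\nabla f|^2}\geq0 .
\]
The trajectory stays in a compact sublevel set of $f$, and
$\int_0^\infty|\nabla f(x(t))|^2\dd t\leq f(x(0))$.  Hence
$\nabla f(x(t_j))\to0$ along some sequence $t_j\to\infty$.  Since
$f\geq0$, we conclude that $H(x(0))\leq\limsup_jH(x(t_j))\leq0$.  The
initial point was arbitrary.

\end{document}
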